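\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{T1}{Theorem~\ref{thm:main}}

\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\lbd}{\underline{\dim}_B}

\title{A short proof of the packing dimension bound for unions of $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 28A80}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Fiedler's lower bound for the packing dimension of a union of subsets of $k$-planes in $\R^n$. The original proof develops algorithmic information theory on the affine Grassmannian. Ours compares two estimates for the dimension of one set of tuples, and needs only a simple inequality for sections and the smoothness of the affine span. The same inequality recovers Fiedler's bound for extensions of subsets of $k$-planes. Finally, we deduce his two theorems on hyperplanes from the Cauchy--Schwarz inequality.
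\end{abstract}

\maketitle

\section{Introduction}

The following question has a long history in geometric measure theory.

\smallskip
\noindent\textbf{Question:} If a set $F\subseteq\R^n$ contains a large piece of each member of a large family of $k$-planes, how small can $F$ be?
\smallskip

The Kakeya and Furstenberg set problems are the best known examples, and both are usually posed for Hausdorff dimension. Fiedler \cite{Fiedler} studied the question for packing dimension by means of Kolmogorov complexity. Here we show that his results can be proved in a few lines from the definition of packing dimension. The six statements in this introduction are all due to him, and we keep his numbering. Our contribution is the proofs.

\subsection{Unions of subsets of $k$-planes}

Fix integers $1\leq k<n$, and write $\mathcal{A}(n,k)$ for the space of affine $k$-planes in $\R^n$. No set in this paper is assumed to be measurable. The main theorem is the following.

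\begin{thm}\label{thm:main}
Let $s,t>0$, and let $\mathcal{P}\subseteq\mathcal{A}(n,k)$ satisfy $\dim_P(\mathcal{P})=t$. For each $P\in\mathcal{P}$, let $P'\subseteq P$ satisfy $\dim_H(P')\geq s$. Then $F=\bigcup_{P\in\mathcal{P}}P'$ satisfies
\begin{equation*}
\dim_P(F)\geq s+\frac{t-(k-\lceil s\rceil)(n-k)}{\lceil s\rceil+1}.
\end{equation*}
Taking $P'=P$ gives $\dim_P\big(\bigcup_{P\in\mathcal{P}}P\big)\geq k+\frac{t}{k+1}$.
\end{thm}

A weaker bound survives when the pieces are only large in packing dimension. For lines, it was found by Fraser \cite{Fraser}, who also showed that it is sharp in that case.

\begin{thm}\label{thm:pure}
In Theorem \ref{thm:main}, replace the hypothesis $\dim_H(P')\geq s$ by $\dim_P(P')\geq s$. Then
\begin{equation*}
\dim_P(F)\geq\max\Big\{s,\ \frac{t-(k-\lceil s\rceil)(n-k)}{\lceil s\rceil+1}\Big\}.
\end{equation*}
\end{thm}

Let us recall the closest earlier work. H\'era \cite{Hera} proved Theorem \ref{thm:main} with Hausdorff dimension throughout. Extending an argument of Wolff \cite{Wolff}, she double counts planes together with tuples of $\delta$-cubes that meet them. This requires the construction of quantitatively nondegenerate simplices in each plane, a perturbation lemma for these simplices, and a net for the planes through a given tuple of cubes.

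Fiedler's proof of Theorem \ref{thm:main} chooses points of high complexity in a plane, one at a time, and computes the plane from them. To do this, he sets up computability, a point-to-set principle and the symmetry of information on $\mathcal{A}(n,k)$. He also proves complexity estimates for spans, orthogonal complements and points on planes.

We keep the idea, common to these proofs, that a plane is determined by a few of its points, and we follow Fiedler in adding the points one at a time. None of the auxiliary results just listed is needed.

\subsection{Extensions of subsets of $k$-planes}

Keleti \cite{Keleti} asked whether the dimension of a union of segments can grow when the segments are replaced by full lines. The next two results generalize a packing dimension estimate of Bushling and Fiedler \cite{BF} for this problem.

\begin{thm}\label{thm:extension}
Let $F$ be obtained from $E\subseteq\R^n$ by adding all $k$-planes $P$ with $\mathcal{H}^k(E\cap P)>0$. If $F\neq E$, then $\dim_P(F)\leq 2\dim_P(E)-k$.
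\end{thm}

\begin{prop}\label{prop:lines}
For $k=1$, the same conclusion holds if we add all lines $P$ with $\dim_H(E\cap P)=1$.
\end{prop}

\subsection{Results for hyperplanes}

Both kinds of estimate improve in codimension one. The planar case of the next theorem is from \cite{BF}. For Hausdorff dimension, see \cite{FM,HKM}.

\begin{thm}\label{thm:hypExtension}
Let $F$ be obtained from $E\subseteq\R^n$ by adding all hyperplanes $P$ with $\dim_H(E\cap P)=n-1$. Then $\dim_P(F)=\dim_P(E)$.
\end{thm}

\begin{thm}\label{thm:hypUnion}
In the setting of Theorem \ref{thm:main}, if $s=k=n-1$, then
\begin{equation*}
\dim_P(F)\geq n-1+\frac{nt}{(n-1)t+n}.
\end{equation*}
\end{thm}

\subsection{Overview of the paper}

Section 2 recalls the definition of packing dimension and proves an inequality for sections, and Section 3 records a formula for the plane through $k+1$ points. Section 4 then proves Theorems \ref{thm:main} and \ref{thm:pure}. Two choices keep the argument short.
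\begin{itemize}
\item We work with the dimension of the set of \emph{all} affinely independent tuples, rather than at a fixed scale. Countable stability then makes it unnecessary to quantify affine independence.
\item When the points of $P'$ do not span $P$, we complete them with \emph{arbitrary} points of $P$. Each such point adds $k$ to a lower bound and $n$ to an upper bound. This produces the term $(k-\lceil s\rceil)(n-k)$ with no further geometry.
\end{itemize}
Sections 5 and 6 treat extensions and hyperplanes, and play no part in the proof of the main theorem. For earlier classical proofs of theorems first obtained with Kolmogorov complexity, see Orponen \cite{Orponen}.

\section{Preliminaries}

All sets lie in finite-dimensional normed spaces, and products carry the maximum norm. For a bounded set $X$, let $N_\delta(X)$ be the largest cardinality of a $\delta$-separated subset of $X$. The upper and lower box dimensions $\ubd(X)$ and $\lbd(X)$ are the upper and lower limits of $\log N_\delta(X)/\log(1/\delta)$ as $\delta\to0$. The packing dimension of an arbitrary set $X$ is
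\begin{equation*}
\dim_P(X)=\inf\Big\{\sup_i\ubd(X_i): X\subseteq\bigcup_{i=1}^\infty X_i,\ X_i\text{ bounded}\Big\}.
\end{equation*}
We use the following textbook facts, valid for arbitrary sets (see \cite{Falconer}).
\begin{enumerate}
\item[(a)] $\dim_H$ and $\dim_P$ are monotone and countably stable, and both equal $j$ on a $j$-plane. Also $\dim_H\leq\dim_P$, and $\dim_H\leq\lbd$ on bounded sets.
\item[(b)] $\dim_P(X\times Y)\leq\dim_P(X)+\dim_P(Y)$.
\item[(c)] If $f$ is smooth on an open set containing $X$, then $\dim_P(f(X))\leq\dim_P(X)$. (The open set is a countable union of balls on which $f$ is Lipschitz.)
\end{enumerate}

Our one tool is the version for sections of Tricot's inequality $\dim_P(X\times Y)\geq\dim_P(X)+\dim_H(Y)$ \cite{Tricot}. We claim no novelty for it; see Zindulka \cite{Zindulka} for finer inequalities of this type. The countable decomposition in its proof is of the kind used by Fraser \cite{Fraser}.

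\begin{lem}\label{lem:sections}
Let $X\neq\emptyset$, $Z\subseteq X\times\R^n$ and $a\geq0$. Suppose that for every $x\in X$, the section $Z_x=\{y:(x,y)\in Z\}$ is nonempty and $\dim_H(Z_x)\geq a$. Then
\begin{equation*}
\dim_P(Z)\geq\dim_P(X)+a.
\end{equation*}
\end{lem}

\begin{proof}
Let $d>\dim_P(Z)$ and $\sigma<a$, where $\sigma$ may be negative. Write $Z$ as a union of bounded sets $Z^1,Z^2,\dots$ with $\ubd(Z^i)<d$, and put
\begin{equation*}
X_{ij}=\{x\in X: N_\delta(Z^i_x)\geq\delta^{-\sigma}\text{ for all }0<\delta<1/j\}.
\end{equation*}
These sets are bounded, since $X_{ij}$ lies in the projection of $Z^i$. They cover $X$: by (a), for each $x$ some $Z^i_x$ is nonempty and has $\lbd(Z^i_x)\geq\dim_H(Z^i_x)>\sigma$.

For $\delta<1/j$, take a $\delta$-separated subset of $X_{ij}$, and over each of its points $x$ take a $\delta$-separated subset of $Z^i_x$. The result is a $\delta$-separated subset of $Z^i$, so
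\begin{equation*}
N_\delta(X_{ij})\,\delta^{-\sigma}\leq N_\delta(Z^i).
\end{equation*}
Thus $\ubd(X_{ij})\leq d-\sigma$ whenever $X_{ij}\neq\emptyset$, and hence $\dim_P(X)\leq d-\sigma$. Let $d\to\dim_P(Z)$ and $\sigma\to a$.
\end{proof}

\section{The Grassmannian and affine spans}

Write a plane $P\in\mathcal{A}(n,k)$ as $V+b$, where $V$ is a linear subspace and $b\in V^\perp$, and let $\pi_V$ be the orthogonal projection onto $V$. As in \cite{Fiedler,Hera}, the distance between $V+b$ and $W+c$ is $\|\pi_V-\pi_W\|+|b-c|$. So we may regard $P$ as the point $(\pi_V,b)$ of the normed space $\R^{n\times n}\times\R^n$. Let $\Omega\subseteq(\R^n)^{k+1}$ be the open set of affinely independent tuples.

\begin{lem}\label{lem:span}
The map $\aff$, which sends $(x_0,\dots,x_k)\in\Omega$ to its affine span, is smooth.
\end{lem}

\begin{proof}
If $A$ is the matrix with columns $x_1-x_0,\dots,x_k-x_0$, then $A^{\mathrm T}A$ is invertible, $\pi_V=A(A^{\mathrm T}A)^{-1}A^{\mathrm T}$, and $b=x_0-\pi_Vx_0$.
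\end{proof}

\section{The packing dimension of unions of $k$-planes}

We recall the main theorem, with $m=\lceil s\rceil$. Note that $m\leq k$.

\begin{T1}
If $\dim_P(\mathcal{P})=t>0$ and each $P'\subseteq P$ has $\dim_H(P')\geq s>0$, then $F=\bigcup_{P\in\mathcal{P}}P'$ satisfies
\begin{equation*}
\dim_P(F)\geq s+\frac{t-(k-m)(n-k)}{m+1}.
\end{equation*}
\end{T1}

The idea is to consider a plane of $\mathcal{P}$ together with $k+1$ points spanning it, the first $m+1$ of which lie in $P'$. Choosing the plane first shows that there are many such configurations. Choosing the points first shows that there cannot be too many.

\begin{proof}
Put $Z_{-1}=\mathcal{P}$. For $0\leq j\leq k$, let $Z_j$ be the set of tuples $(P,x_0,\dots,x_j)$ such that $P\in\mathcal{P}$, the $x_i$ are affinely independent points of $P$, and $x_i\in P'$ whenever $i\leq m$.

Fix $(P,x_0,\dots,x_{j-1})\in Z_{j-1}$, and let $L$ be the affine span of $x_0,\dots,x_{j-1}$. This is a $(j-1)$-plane, or the empty set if $j=0$. The section of $Z_j$ over our tuple is as follows.
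\begin{itemize}
\item If $j\leq m$, it is $P'\setminus L$. This has Hausdorff dimension at least $s$, since $j-1<s$.
\item If $j>m$, it is $P\setminus L$. This has Hausdorff dimension $k$, since $j-1<k$.
\end{itemize}
Applying Lemma \ref{lem:sections} for $j=0,\dots,k$ gives
\begin{equation}\label{eq:lower}
\dim_P(Z_k)\geq t+(m+1)s+(k-m)k.
\end{equation}

On the other hand, $Z_k$ lies in the image of $\Omega\cap\big(F^{m+1}\times(\R^n)^{k-m}\big)$ under the map $x\mapsto(\aff(x),x)$, which is smooth by Lemma \ref{lem:span}. By (b) and (c),
\begin{equation}\label{eq:upper}
\dim_P(Z_k)\leq(m+1)\dim_P(F)+(k-m)n.
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Clearly $\dim_P(F)\geq s$. In the proof above, the sections $P'\setminus L$ are still nonempty, because $\dim_P(P')\geq s>j-1$. Applying Lemma \ref{lem:sections} with $a=0$ for $j\leq m$ gives \eqref{eq:lower} without the term $(m+1)s$, and \eqref{eq:upper} is unchanged.
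\end{proof}

\begin{remark}
Let $m\in\{0,\dots,k\}$ and $a\geq0$ be arbitrary. Suppose that $P'\setminus L$ is nonempty and has Hausdorff dimension at least $a$ whenever $P\in\mathcal{P}$ and $L$ is the affine span of at most $m$ points of $P'$. The same proof gives
\begin{equation*}
\dim_P(F)\geq a+\frac{t-(k-m)(n-k)}{m+1}.
\end{equation*}
This includes the refinements for non-concentrated sets at the end of \cite[Section 4]{Fiedler}.
\end{remark}

\section{Extensions of $k$-planes}

Here we use the same method with a different configuration, namely Fiedler's: a point of the extension and two points of $E$ collinear with it.

\begin{proof}[Proof of Theorem \ref{thm:extension} and Proposition \ref{prop:lines}]
Let $G$ be the union of the added planes. Since $F\neq E$, we have $G\neq\emptyset$, and so $\dim_P(E)\geq k$. It therefore suffices to show that $\dim_P(G)\leq2\dim_P(E)-k$. Taking closures preserves upper box dimension, so $E$ lies in a Borel set of the same packing dimension. Passing to this set can only enlarge $G$, so we assume that $E$ is Borel.

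Write $\ell_{xy}$ for the line through distinct points $x$ and $y$, and put
\begin{align*}
Z_0&=\{(x,y)\in G\times E: y\neq x,\ \dim_H(E\cap\ell_{xy})=1\},\\
Z_1&=\{(x,y,z): (x,y)\in Z_0,\ z\in E\cap\ell_{xy},\ z\neq y\}.
\end{align*}
Let $x$ lie in an added plane $P$. In Proposition \ref{prop:lines}, the section of $Z_0$ over $x$ contains $(E\cap P)\setminus\{x\}$. In Theorem \ref{thm:extension}, it contains $\mathcal{H}^k$-almost all of $E\cap P$. Indeed, by Fubini's theorem in polar coordinates about $x$, the points $y\in E\cap P$ with $\mathcal{H}^1(E\cap\ell_{xy})=0$ form a null set. In both cases the section has Hausdorff dimension at least $k$. The sections of $Z_1$ over $Z_0$ have Hausdorff dimension $1$, so Lemma \ref{lem:sections} gives $\dim_P(Z_1)\geq\dim_P(G)+k+1$.

Finally, $Z_1$ lies in the image of $E\times E\times\R$ under $(y,z,\lambda)\mapsto(y+\lambda(z-y),y,z)$. By (b) and (c), $\dim_P(Z_1)\leq2\dim_P(E)+1$.
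\end{proof}

\section{Extensions and unions of hyperplanes}

For $p\in\R^n$, let $H_p=\{(u,p\cdot(u,1)):u\in\R^{n-1}\}$. Every hyperplane has this form after one of finitely many permutations of the coordinates, so by (a) it suffices to treat hyperplanes $H_p$. The map $p\mapsto H_p$ is smooth by Lemma \ref{lem:span}. We write $A\lesssim B$ if $A\leq CB$, where $C$ is independent of the scales and of the finite lists of points chosen below.

Both remaining theorems come from the next inequality. It is an instance of C\'ordoba's $L^2$ argument \cite{Cordoba}, a standard method for unions of planes (compare \cite{HKM}).

\begin{prop}\label{prop:L2}
Let $E,X\subseteq\R^n$, and suppose that $\dim_H(E\cap H_p)=n-1$ for all $p\in X$. Let $d>\dim_P(E)$. Then $X$ is a countable union of bounded sets $X'$, each with the following property. For all sufficiently small $\delta$ and all $p_1,\dots,p_M\in X'$, not necessarily distinct,
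\begin{equation}\label{eq:L2}
M\lesssim\delta^{n-d}\max_{i}\sum_{j=1}^M\frac{1}{\delta+|p_i-p_j|}.
\end{equation}
\end{prop}

\subsection{The hyperplane theorems, assuming Proposition \ref{prop:L2}}

\begin{proof}[Proof of Theorem \ref{thm:hypExtension}]
Let $X=\{p:\dim_H(E\cap H_p)=n-1\}$ and $d>\dim_P(E)$. Fix one of the sets $X'$ and a ball $B$, and put $G=B\cap\bigcup_{p\in X'}H_p$. It suffices to show that $\ubd(G)\leq d$.

Let $z_1,\dots,z_M\in G$ be $\delta$-separated, and choose $p_j\in X'$ with $z_j\in H_{p_j}$. Fix $i$ and $r\geq\delta$. If $|p_i-p_j|\leq r$, then $z_j$ is a point of $B$ within $O(r)$ of $H_{p_i}$. By comparing volumes, this happens for $\lesssim r\delta^{-n}$ indices $j$. Summing over dyadic values of $r$, we see that the sum in \eqref{eq:L2} is $\lesssim\delta^{-n}\log(1/\delta)$. Hence $M\lesssim\delta^{-d}\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hypUnion}]
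We may assume that $\mathcal{P}=\{H_p:p\in X\}$, and then $\dim_P(X)\geq t$ by (c). Let $0<\tau<t$ and $d>\dim_P(F)$, and apply Proposition \ref{prop:L2} with $E=F$. Some $X'$ has $\ubd(X')>\tau$. So for arbitrarily small $r$, it contains $r$-separated points $p_1,\dots,p_M$ with $M=\lceil r^{-\tau}\rceil$.

Take $\delta=r^{1+\tau(n-1)/n}$. By comparing volumes, the $l$th nearest neighbor of $p_i$ in this list is at distance $\gtrsim rl^{1/n}$ from it. The sum in \eqref{eq:L2} is therefore
\begin{equation*}
\lesssim\delta^{-1}+r^{-1}\sum_{l=1}^Ml^{-1/n}\lesssim\delta^{-1}+r^{-1}M^{(n-1)/n}\lesssim\delta^{-1}.
\end{equation*}
Thus $r^{-\tau}\lesssim\delta^{n-1-d}$. Letting $r\to0$ gives $d-(n-1)\geq\frac{n\tau}{(n-1)\tau+n}$. Now let $\tau\to t$ and $d\to\dim_P(F)$.
\end{proof}

\begin{remark}
The quantity $\frac{nt}{(n-1)t+n}$ is also the lower bound of Falconer and Howroyd \cite{FH} for the packing dimension of typical projections onto lines. The change of scale from $r$ to $\delta$ above is the one familiar from that problem.
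\end{remark}

\subsection{Proof of Proposition \ref{prop:L2}}

Choose $\ve>0$ with $\dim_P(E)<d-2\ve$, and cover $E$ by bounded sets $E_1,E_2,\dots$ with $\ubd(E_i)<d-2\ve$. As in Lemma \ref{lem:sections}, $X$ is the union over $i$ and $j$ of the sets
\begin{equation*}
X'=\{p\in X:|p|\leq j,\ N_\delta(E_i\cap H_p)\geq\delta^{-(n-1-\ve)}\text{ for all }0<\delta<1/j\}.
\end{equation*}
Fix one of them, and let $\delta$ be small. Let $U$ be the $\delta$-neighborhood of $E_i$. For $p\in X'$, let $T_p\subseteq U$ be the $\delta$-neighborhood of $E_i\cap H_p$. Writing $|\cdot|$ also for Lebesgue measure, we have
\begin{equation*}
|U|\lesssim\delta^{n-d+2\ve},\qquad|T_p|\gtrsim\delta^{1+\ve},\qquad|T_p\cap T_q|\lesssim\frac{\delta^2}{\delta+|p-q|}.
\end{equation*}
The first two bounds follow from the choices of $E_i$ and $X'$. For the third, write $p-q=(a,b)\in\R^{n-1}\times\R$. Every $(u,v)\in T_p\cap T_q$ satisfies
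\begin{equation*}
|u|\lesssim1,\qquad|a\cdot u+b|\lesssim\delta,\qquad|v-p\cdot(u,1)|\lesssim\delta.
\end{equation*}
These conditions define a set of measure $\lesssim\delta^2/(\delta+|a|)$. If that set is nonempty, then $|b|\lesssim\delta+|a|$, so $\delta+|p-q|\lesssim\delta+|a|$, and the third bound follows.

The Cauchy--Schwarz inequality, applied to the sum of the indicator functions of $T_{p_1},\dots,T_{p_M}$, now gives
\begin{equation*}
(M\delta^{1+\ve})^2\lesssim|U|\sum_{l,l'}|T_{p_l}\cap T_{p_{l'}}|\lesssim\delta^{n-d+2\ve}\,\delta^2M\max_l\sum_{l'}\frac{1}{\delta+|p_l-p_{l'}|}.
\end{equation*}
Dividing by $M\delta^{2+2\ve}$ yields \eqref{eq:L2}. \qed

\end{document}
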